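\documentclass[a4paper,12pt]{article}

\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ip}[thm]{Inverse Problem}
\newtheorem{alg}[thm]{Algorithm}

\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Convergence of matrix methods for the inverse\\[0.2cm]
Sturm--Liouville problem with potentials of arbitrary size}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} We study the classical matrix methods for recovering a Sturm--Liouville potential from its first $m$ eigenvalues: Hald's Rayleigh--Ritz method, and the finite difference and Numerov methods with asymptotic correction. We prove that they converge as $m \to \infty$ for square-integrable potentials of any size, and that they are Lipschitz stable uniformly in $m$. We find their exact orders of convergence in the $L_2$-norm. The order is $1$ for the Rayleigh--Ritz method and $3/2$ for both difference methods. For symmetric potentials, we also show that Newton's method with continuation solves the discrete problem in a number of steps independent of $m$.

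\section{Introduction} \label{sec:intr}

Consider the boundary value problem
\begin{equation} \label{eqv}
-y''(x) + q(x) y(x) = \la y(x), \quad x \in (0,\pi), \qquad y(0) = y(\pi) = 0,
\end{equation}
with a real potential $q \in L_2(0,\pi)$, and denote its eigenvalues by $\la_1(q) < \la_2(q) < \dots$. They determine $q$ if the potential is symmetric, $q(x) = q(\pi - x)$ (Borg \cite{Borg46}), or if it is known on $(\pi/2,\pi)$ (Hochstadt and Lieberman \cite{HL78}). The symmetric case contains the two-spectra problem. Indeed, the Dirichlet and Dirichlet--Neumann spectra of any potential on $(0,\pi/2)$ together form the spectrum of its symmetric extension.

In practice, only finitely many eigenvalues are available. A matrix method replaces \eqref{eqv} by a matrix with $m$ free parameters and fits $m$ eigenvalues of this matrix to the data. We ask whether the resulting nonlinear system has a solution, and whether this solution tends to $q$ as $m \to \infty$.

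Hald \cite{Hald78} introduced such a method on the basis of the Rayleigh--Ritz approximation and proved its convergence for small potentials. Finite differences need a modification, because the higher eigenvalues of a difference operator are far from those of \eqref{eqv}. The remedy is the asymptotic correction of Paine, de Hoog and Anderssen \cite{PHA81}, which subtracts the error made by the same scheme for $q = 0$. It was applied to inverse problems by Paine \cite{Paine84} and by Fabiano, Knobel and Lowe \cite{FKL95}, who used $2m$ interior nodes for $m$ eigenvalues. Andrew developed the Numerov version for symmetric potentials \cite{And05}, for two spectra \cite{And06}, and for the half inverse problem \cite{And11}. Schemes of higher order were studied in \cite{GM10}.

The theory of these methods has remained behind their numerical performance, and Andrew's surveys \cite{And05s, And11s, And17} discuss the open questions. The modified Newton iteration for a fixed matrix size is analyzed in \cite{FKL95, And05}. Results on convergence as $m \to \infty$ were obtained by Gao, Zhao, Zheng and Ling \cite{GZZL17} and announced in \cite{And17}. As far as we know, all the existing convergence proofs for these methods require the potential to be close to a constant, and the exact orders of convergence have not been found. Methods based on transformation operators \cite{RS92, KT21} and error bounds for finite data \cite{MW05} concern the differential operator itself, so they give no information on the solvability of the matrix problems.

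In this paper, we remove the smallness assumption and determine the orders. The main step is a Lipschitz stability estimate for the matrix inverse problem that is uniform on $L_2$-balls and in $m$. It is a discrete counterpart of the uniform stability theorem of Savchuk and Shkalikov \cite{SS10}. In a suitable norm, the discrete spectral mapping is a multiple of an isometry plus a remainder whose $k$-th component is $O(1/k)$ uniformly in $m$. For the differential operator, such a splitting is classical \cite{PT87}. It lets us pass to weak limits, as in the theory of collectively compact approximations \cite{Ans71}, and then use the completeness of products of eigenfunctions \cite{Borg46, HL78}.

Section~\ref{sec:main} describes the methods and states the theorems. Section~\ref{sec:prelim} collects estimates for eigenvalues and eigenvectors. Uniform stability is proved in Section~\ref{sec:stab}, convergence in Section~\ref{sec:conv}, and sharpness of the orders in Section~\ref{sec:sharp}. Section~\ref{sec:newton} deals with Newton's method and ends with the questions that remain open.

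\smallskip

Our notation is as follows.
\begin{itemize}
\item All potentials are real, and $\| f \|^2 := \frac{1}{\pi} \int_0^{\pi} f^2 \, dx$.
\item $c_j(f) := \frac{1}{\pi} \int_0^{\pi} f(x) \cos jx \, dx$ for $j \in \mathbb Z$, and $f_{[N]}(x) := \sum_{|j| \le N} c_j(f) \cos jx$.
\item $\mathcal A_s$ is the class of functions with $\| f - f_{[N]} \| = O(N^{-s})$. For example, $W_2^1(0,\pi) \subset \mathcal A_1$. An absolutely continuous function whose derivative has bounded variation belongs to $\mathcal A_{3/2}$.
\item $\| \cdot \|_1$ and $\| \cdot \|_2$ are the norms of $l_1$ and $l_2$, $\langle \cdot, \cdot \rangle$ is the scalar product of $l_2$, and $\{ e_k \}$ is the standard basis. Finite vectors are extended by zeros.
\item Positive constants denoted by $C$ and $c$ never depend on $m$ or on the indices $k$ and $l$.
\end{itemize}

\section{Main results} \label{sec:main}

We begin with the difference methods. Put
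$$
n := 2m, \qquad h := \frac{\pi}{2m+1}, \qquad x_j := jh, \quad j = \overline{1,n}.
$$
A grid function $u = (u_j)_1^n$ is identified with the step function that equals $u_j$ for $|x - x_j| < h/2$ and vanishes elsewhere. Thus $\| u \|^2 = \frac{1}{n+1} \sum_j u_j^2$. For a continuous function $f$, we write $f^h := (f(x_j))_1^n$.

Fix a function $\omega(\theta) = \Omega(\theta^2)$ such that
\begin{equation} \label{Omega}
\Omega \in C^{\infty}[0,\pi^2], \quad \Omega(0) = 0, \quad \Omega'(0) = 1, \quad \Omega' > 0 \ \text{on} \ [0,\pi^2).
\end{equation}
Let $A$ be the symmetric matrix with the eigenvectors $(\sin k x_j)_{j=1}^n$ and the eigenvalues $\mu_k := h^{-2} \omega(kh)$, $k = \overline{1,n}$. Denote by $\La_1(u) \le \dots \le \La_n(u)$ the eigenvalues of $A + \diag u$. The three-point scheme and Numerov's scheme correspond, respectively, to
\begin{equation} \label{schemes}
\omega(\theta) = 2 - 2\cos\theta \qquad \text{and} \qquad \omega(\theta) = \frac{12 (1 - \cos\theta)}{5 + \cos\theta}.
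\end{equation}

In the Rayleigh--Ritz method, $n := m$, $\mu_k := k^2$, and $\La_1(u) \le \dots \le \La_m(u)$ are the eigenvalues of the matrix $\bigl( k^2 \de_{kl} + c_{k-l}(u) - c_{k+l}(u) \bigr)_{k,l=1}^m$.

We treat three cases. In each of them, the approximation is sought in an affine space $X_m$ of dimension $m$.
\begin{itemize}
\item[(S)] A difference method for a symmetric $q$. Here $X_m$ consists of the grid functions with $u_j = u_{n+1-j}$.
\item[(H)] A difference method for the half inverse problem. Here $q$ is known and continuous on $[\pi/2,\pi]$, and $X_m$ consists of the grid functions with $u_j = q(x_j)$ for $j > m$.
\item[(R)] The Rayleigh--Ritz method for a symmetric $q$ whose mean value has been subtracted, $c_0(q) = 0$. Here $X_m$ is the span of $\cos 2kx$, $k = \overline{1,m}$.
\end{itemize}

Define
$$
F_m(u) := \bigl( \La_k(u) - \mu_k \bigr)_{k=1}^m, \qquad d_m(q) := \bigl( \la_k(q) - k^2 \bigr)_{k=1}^m.
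$$

\begin{ip} \label{ip}
Given an approximation $b \in \mathbb R^m$ to $d_m(q)$, find $u \in X_m$ such that $F_m(u) = b$.
\end{ip}

For exact data, this system reads $\La_k(u) + (k^2 - \mu_k) = \la_k(q)$. The term in parentheses is the asymptotic correction. We measure the data in the norm
\begin{equation} \label{norm}
|b|^2 := \min_{t \in \mathbb R} \Bigl( t^2 + 2 \sum_{k=1}^m (b_k - t)^2 \Bigr) \ \text{in cases (S), (H)}, \qquad
|b|^2 := 2 \sum_{k=1}^m b_k^2 \ \text{in case (R)}.
\end{equation}
In all cases, $\frac12 |b_k| \le |b| \le \sqrt 2 \| b \|_2$.

\begin{thm} \label{thm:stab}
For every $R > 0$, there exist $C_R$ and $m_R$, depending only on $R$ and on the method, such that
\begin{equation} \label{stab}
C_R^{-1} \| u - \tilde u \| \le |F_m(u) - F_m(\tilde u)| \le C_R \| u - \tilde u \|
\end{equation}
for all $m \ge m_R$ and all $u, \tilde u \in X_m$ with $\| u \|, \| \tilde u \| \le R$.
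\end{thm}

The next theorem is our main result.

\begin{thm} \label{thm:conv}
Let $q \in L_2(0,\pi)$ be any potential as in (S), (H) or (R), and let $R > \| q \|$. For all sufficiently large $m$ and all $b \in \mathbb R^m$ with
$$
\de := |b - d_m(q)| \le \frac{R - \| q \|}{4 C_R},
$$
Inverse Problem~\ref{ip} has exactly one solution $u_m$ with $\| u_m \| \le R$. It has the following properties.

(i) $\| u_m - q \| \le C_R \de + o(1)$ as $m \to \infty$, where $o(1)$ does not depend on $b$.

(ii) In cases (S) and (H), if $q \in \mathcal A_s$ with $1/2 < s \le 3/2$, then $\| u_m - q^h \| \le C (h^s + \de)$.

(iii) In case (R), if $q \in \mathcal A_s$ with $0 < s \le 1$, then $\| u_m - q \| \le C (m^{-s} + \de)$.

Here $C$ depends only on $q$, $R$, $s$ and the method.
\end{thm}

In particular, for exact data, the solution of least norm is unique for large $m$ and converges to $q$. Part (ii) also gives uniform convergence at the nodes, with the error $O(h^{s-1/2})$.

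The orders $3/2$ and $1$ cannot be improved, however smooth the potential is. To state this, put
$$
\nu := \begin{cases} 1 & \text{in cases (S), (R)}, \\ 2^{-1/2} & \text{in case (H)}, \end{cases}
\qquad
g(\theta) := \frac{\omega''(\theta)}{\omega'(\theta)^2} - \frac{1}{2\theta^2}, \qquad
K_{\omega}^2 := \frac12 \min_{t \in \mathbb R} \int_0^{\pi/2} (g - t)^2 \, d\theta.
$$
By \eqref{Omega}, the function $g$ extends continuously to $[0,\pi/2]$. Its values at $0$ and $\pi/2$ are $-\frac{1}{12}$ and $-\frac{2}{\pi^2}$ for the three-point scheme. For Numerov's scheme, they are $0$ and $\frac{5}{36} - \frac{2}{\pi^2}$. Hence $K_{\omega} > 0$ for both schemes \eqref{schemes}.

\begin{thm} \label{thm:sharp}
In Theorem~\ref{thm:conv}, let $q$ be a non-constant cosine polynomial and let $\de = 0$. In cases (S) and (H), if $K_{\omega} > 0$, then
\begin{equation} \label{sharp1}
\lim_{m \to \infty} h^{-3/2} \| u_m - q^h \| = \nu^{-1} K_{\omega} \| q - c_0(q) \|^2.
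\end{equation}
In case (R),
\begin{equation} \label{sharp2}
\lim_{m \to \infty} m^2 \| u_m - q \|^2 = \frac12 \sum_{i \ge 0} \Bigl( \sum_{j > i} \frac{c_j(q)^2}{j} \Bigr)^2.
\end{equation}
\end{thm}

Thus, in the inverse problem, Numerov's fourth-order scheme has the same order of convergence as the three-point scheme.

In cases (S) and (R), the solution $u_m$ can be computed without an initial approximation to $q$.

\begin{alg} \label{alg}
The data $b \in \mathbb R^m$ and a number $J \in \mathbb N$ are given.
\begin{enumerate}
\item Put $u^{(0)} := 0$ and $t_i := \min(i/J, 1)$.
\item For $i = 1, 2, \dots$, put
$u^{(i)} := u^{(i-1)} + F_m'(u^{(i-1)})^{-1} \bigl( t_i b - F_m(u^{(i-1)}) \bigr)$.
\end{enumerate}
\end{alg}

\begin{thm} \label{thm:newton}
For every potential $q$ as in (S) or (R), there exist $R > \| q \|$, $\eps > 0$, $J_0$, $m_0$ and $C$ with the following property. If $J \ge J_0$, $m \ge m_0$ and $|b - d_m(q)| \le \eps$, then Algorithm~\ref{alg} is well defined and
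$$
\| u^{(J+i)} - u_m \| \le C \, 4^{-2^i}, \quad i \ge 0,
$$
where $u_m$ is the solution from Theorem~\ref{thm:conv}.
\end{thm}

\section{Preliminaries} \label{sec:prelim}

In this section, we recall some classical facts and then obtain estimates that hold both for the matrices and for the differential operator. Let $S(x,\la)$ solve the equation in \eqref{eqv} with $S(0,\la) = 0$ and $S'(0,\la) = 1$, and write $\la = \rho^2$.

\begin{prop}[\cite{FY01}, Chapter 1; \cite{PT87}, Chapters 2, 3 and 6] \label{prop:cl}
Let $q \in L_2(0,\pi)$.

(i) The eigenvalues $\la_k(q)$ are simple and coincide with the zeros of $S(\pi,\la)$, which are also simple. Moreover, $\{ \la_k(q) - k^2 - c_0(q) \} \in l_2$. If $q$ is symmetric, then the $k$-th eigenfunction satisfies $y(\pi - x) = (-1)^{k-1} y(x)$.

(ii) There is a bounded kernel $K$ such that
$$
\rho S(x,\la) = \sin \rho x + \int_0^x K(x,t) \sin \rho t \, dt.
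$$
On the circles $|\rho| = N + \frac12$ with large $N \in \mathbb N$, we have $|\rho S(\pi,\la)| \ge c \exp(\pi |\operatorname{Im} \rho|)$.

(iii) The mapping $q \mapsto \{ \la_k(q) \}$ is a homeomorphism of the space of symmetric potentials onto the set of strictly increasing sequences $\{ k^2 + t + \varkappa_k \}$, with the topology given by $(t, \{ \varkappa_k \}) \in \mathbb R \times l_2$.
\end{prop}

In the sine basis, each of our operators has the form $D + V(u)$, where $D = \diag(\mu_l)_{l=1}^n$ and $V(u)$ is symmetric and linear in $u$. For the difference methods,
\begin{equation} \label{Vgrid}
V_{kl}(u) = \frac{2}{n+1} \sum_{j=1}^n u_j \sin k x_j \sin l x_j.
\end{equation}
For the Rayleigh--Ritz method and for the problem \eqref{eqv},
\begin{equation} \label{Vcont}
V_{kl}(u) = \frac{2}{\pi} \int_0^{\pi} u(x) \sin kx \sin lx \, dx = c_{k-l}(u) - c_{k+l}(u).
\end{equation}
For \eqref{eqv}, we put $n = \infty$, $\mu_l = l^2$ and $\La_k = \la_k$. The three lemmas of this section apply to all three settings, and $u$ need not belong to $X_m$.

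By Bessel's inequality, each column of $V(w)$ has $l_2$-norm at most $\sqrt 2 \| w \|$. Hence
\begin{equation} \label{col}
\| V(w) a \|_2 \le \sqrt 2 \, \| w \| \, \| a \|_1.
\end{equation}
For the difference methods, we have
\begin{equation} \label{Phi}
\mu_k - \mu_l = (k^2 - l^2) \Phi(kh, lh), \qquad \Phi(\theta,\vartheta) := \int_0^1 \Omega'\bigl( t\theta^2 + (1-t)\vartheta^2 \bigr) \, dt,
\end{equation}
and $\mu_l = l^2 \Phi(0, lh)$. The function $\Phi$ is continuous and positive on $[0,\pi/2] \times [0,\pi]$. Therefore, there is $\ga \in (0,1]$ such that, in all three settings,
\begin{equation} \label{gap}
\ga l^2 \le \mu_l \le C l^2, \qquad |\mu_k - \mu_l| \ge \ga |k^2 - l^2|, \qquad k \le m, \quad l \le n.
\end{equation}

\begin{lem} \label{lem:eig}
For every $R > 0$, there exist $k_0$ and $C$ such that the following holds for $m \ge k_0$ and $\| u \| \le R$.

(i) For $k_0 \le k \le m$, the eigenvalue $\La_k(u)$ lies in the interval $|z - \mu_k| < \ga k/2$, and no other eigenvalue lies in its closure.

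(ii) For $1 \le k \le m$, every unit eigenvector $a$ for $\La_k(u)$ with $a_k \ge 0$ satisfies
\begin{equation} \label{eig}
|\La_k(u) - \mu_k| \le C, \qquad \| a - e_k \|_1 \le C/k.
\end{equation}
\end{lem}

\begin{proof}
For real $z \notin \{ \mu_l \}$, put $T(z) := \bigl( \sum_l (\mu_l - z)^{-2} \bigr)^{1/2}$. Suppose that $(D + tV(u)) a = z a$ with $t \in [0,1]$. Then $a \in l_1$ and $a = t(z - D)^{-1} V(u) a$. By the Cauchy--Schwarz inequality and \eqref{col}, $\| a \|_1 \le \sqrt 2 R \, T(z) \| a \|_1$. Thus $z$ is not an eigenvalue if $\sqrt 2 R \, T(z) < 1$.

Let $|z - \mu_k| \le \ga k/2$ and $l \ne k$. Since $|k^2 - l^2| \ge k|k - l|$, \eqref{gap} gives $|\mu_l - z| \ge \ga k |k-l|/2$. Therefore,
\begin{equation} \label{sumz}
\sum_{l \ne k} (\mu_l - z)^{-2} \le C k^{-2}.
\end{equation}
In particular, $T(\mu_k \pm \ga k/2) \le C/k$. So, for large $k$, no eigenvalue of $D + tV(u)$ meets the points $\mu_k \pm \ga k/2$ as $t$ runs from $0$ to $1$. This proves (i).

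For these $k$, we use the equations
\begin{equation} \label{comp}
(\La_k - \mu_l) a_l = (V(u) a)_l
\end{equation}
together with \eqref{sumz} and \eqref{col}. They give $\| a - a_k e_k \|_1 \le C k^{-1} \| a \|_1$. After increasing $k_0$, we get $\| a - a_k e_k \|_1 \le C/k$, and then $\| a - e_k \|_1 \le C/k$ because $\| a \|_2 = 1$. Equation \eqref{comp} with $l = k$ now shows that $\La_k - \mu_k$ is bounded.

It remains to consider $k < k_0$. Choose $z_0 > 0$, independent of $m$, such that $\sqrt 2 R \, T(-z) \le 1/2$ for $z \ge z_0$. Then $-z_0 < \La_k \le \La_{k_0} \le C$. The identity $(D + z_0) a = (\La_k + z_0) a - V(u) a$ yields $\| a \|_1 \le C + \frac12 \| a \|_1$. Hence \eqref{eig} holds for these $k$ as well.
\end{proof}

\begin{lem} \label{lem:lip}
For $m \ge k_0$, $k \le m$ and $\| u \|, \| \tilde u \| \le R$, we have
\begin{equation} \label{lip}
|\La_k(u) - \La_k(\tilde u) - V_{kk}(u - \tilde u)| \le \frac{C}{k} \| u - \tilde u \|.
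\end{equation}
\end{lem}

\begin{proof}
Put $w := u - \tilde u$. The function $t \mapsto \La_k(\tilde u + tw)$ is continuous and piecewise analytic. Its derivative equals $\langle V(w) a, a \rangle$ for a unit eigenvector $a$, which we may choose with $a_k \ge 0$. By \eqref{col} and \eqref{eig},
$$
|\langle V(w) a, a \rangle - V_{kk}(w)| = |\langle V(w)(a - e_k), a + e_k \rangle| \le C \| w \| / k.
$$
Integration over $t \in [0,1]$ gives \eqref{lip}.
\end{proof}

\begin{lem} \label{lem:weak}
Let $m \to \infty$ along a sequence, and let $u_m \to u$ weakly in $L_2(0,\pi)$. Then $V_{kl}(u_m)$ tends to the value \eqref{Vcont} for all fixed $k$ and $l$, and $\La_k(u_m) \to \la_k(u)$. After a change of signs, unit eigenvectors for $\La_k(u_m)$ converge in $l_1$ to the coefficient vector, in the basis $\{ \sqrt 2 \sin lx \}$, of the normalized $k$-th eigenfunction for the potential $u$.
\end{lem}

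\begin{proof}
The expression \eqref{Vgrid} is the integral of $u$ against a step function that tends uniformly to $\frac{2}{\pi} \sin kx \sin lx$. This gives the first assertion.

Fix a large $N$, and choose orthonormal eigenvectors $a^1, \dots, a^N$ for $\La_1(u_m), \dots, \La_N(u_m)$. By \eqref{comp}, \eqref{col} and \eqref{eig}, we have $|a^k_l| \le C l^{-2}$, with $C$ depending on $N$. Hence every subsequence has a further subsequence along which these eigenvalues converge and these vectors converge in $l_1$.

The entries of $V(u_m)$ are uniformly bounded and converge, and $\mu_l \to l^2$. So we may pass to the limit in \eqref{comp}. By \eqref{col}, each limit vector satisfies $\{ l^2 a_l \} \in l_2$. The limit vectors are therefore orthonormal eigenvectors of the problem \eqref{eqv} with the potential $u$.

Their eigenvalues do not exceed $N^2 + \ga N/2$. By Lemma~\ref{lem:eig}(i), the limit problem has exactly $N$ eigenvalues in this range, and they are simple. Hence the limits are $\la_1(u), \dots, \la_N(u)$, in this order, and the limit vectors are determined up to sign.
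\end{proof}

\section{Uniform stability} \label{sec:stab}

In this section, we prove Theorem~\ref{thm:stab}. We first compute the norm of the linear part $L_m w := (V_{kk}(w))_{k=1}^m$ of the mapping $F_m$.

Let $w$ be a symmetric grid function. Putting $w_0 := 0$, we regard it as an even function on $\mathbb Z/(2m+1)\mathbb Z$ with the Fourier coefficients $\hat w_k = \frac{1}{2m+1} \sum_j w_j \cos 2k x_j$. Then
$$
V_{kk}(w) = \hat w_0 - \hat w_k, \qquad \| w \|^2 = \hat w_0^2 + 2 \sum_{k=1}^m \hat w_k^2, \qquad \hat w_0 + 2 \sum_{k=1}^m \hat w_k = 0.
$$
The last relation shows that the minimum in \eqref{norm} for $b = L_m w$ is attained at $t = \hat w_0$. Hence $|L_m w| = \| w \|$. For a general grid function, $L_m w$ depends only on the symmetric part of $w$. If $w_j = 0$ for $j > m$, then this part has the norm $\| w \|/\sqrt 2$. In case (R), we have $V_{kk}(w) = -c_{2k}(w)$ on $X_m$. Thus, in all three cases,
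\begin{equation} \label{iso}
|L_m(u - \tilde u)| = \nu \| u - \tilde u \|, \qquad u, \tilde u \in X_m.
\end{equation}

We have also shown that $|L_m w| \le \| w \|$ for every grid function. The same bound holds for the entries \eqref{Vcont}: take $t = c_0(w)$ in \eqref{norm}, assuming $c_0(w) = 0$ in case (R). Together with \eqref{lip}, this yields
\begin{equation} \label{upper}
|F_m(u) - F_m(\tilde u)| \le C \| u - \tilde u \|, \qquad |d_m(q) - d_m(\tilde q)| \le C \| q - \tilde q \|
\end{equation}
on every ball. Here the potentials have zero mean in case (R), while in cases (S) and (H) the grid functions $u$ and $\tilde u$ are arbitrary.

The lower bound needs the following completeness property. Its proof is the classical argument of \cite{Borg46, HL78}.

\begin{lem} \label{lem:compl}
Let potentials $u$ and $\tilde u$ have the same eigenvalues $\{ \la_k \}$, and let $S$ and $\tilde S$ be the corresponding solutions. Suppose that $v \in L_2(0,\pi/2)$ and that the function
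$$
G(\la) := \int_0^{\pi/2} v(x) S(x,\la) \tilde S(x,\la) \, dx
$$
vanishes at every $\la_k$. Then $v = 0$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:cl}, the ratio $G(\la)/S(\pi,\la)$ is entire and is $O(|\rho|^{-1})$ on the circles $|\rho| = N + \frac12$. Hence $G \equiv 0$.

Put $E(t) := 1 - \cos 2\rho t$. The identity $2 \sin \rho s \sin \rho t = E(\frac{s+t}{2}) - E(\frac{|s-t|}{2})$ and Proposition~\ref{prop:cl}(ii) give
$$
2\rho^2 S(x,\la) \tilde S(x,\la) = E(x) + \int_0^x K_1(x,t) E(t) \, dt
$$
with a bounded kernel $K_1$ independent of $\rho$. Thus $\int_0^{\pi/2} E(t) f(t) \, dt \equiv 0$ for
$$
f(t) := v(t) + \int_t^{\pi/2} K_1(x,t) v(x) \, dx.
$$
Letting $\rho \to +\infty$, we see that $f$ has zero mean. So the cosine transform of $f$ vanishes, and $f = 0$. This homogeneous Volterra equation implies $v = 0$.
\end{proof}

\begin{lem} \label{lem:key}
Let $m \to \infty$ along a sequence, and let $u_m \ne \tilde u_m$ be elements of $X_m$ with bounded norms. In case (H), their common values for $j > m$ may be arbitrary. Put
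$$
z^m := \frac{F_m(u_m) - F_m(\tilde u_m)}{\| u_m - \tilde u_m \|}.
$$
If $z^m_k \to 0$ for every fixed $k$, then $|z^m| \to \nu$.
\end{lem}

\begin{proof}
Put $v_m := (u_m - \tilde u_m)/\| u_m - \tilde u_m \|$. It suffices to consider subsequences along which $u_m$, $\tilde u_m$ and $v_m$ converge weakly to some $u$, $\tilde u$ and $v$. Since $z_k^m \to 0$ and $\| u_m - \tilde u_m \|$ is bounded, Lemma~\ref{lem:weak} gives $\la_k(u) = \la_k(\tilde u)$ for all $k$.

Let $a$ and $\tilde a$ be unit eigenvectors for $\La_k(u_m)$ and $\La_k(\tilde u_m)$. By symmetry of the matrices,
$$
z_k^m \langle a, \tilde a \rangle = \langle V(v_m) a, \tilde a \rangle.
$$
The entries of $V(v_m)$ are bounded and converge, and the eigenvectors converge in $l_1$. In the limit, we obtain
$$
\int_0^{\pi} v(x) S(x,\la_k) \tilde S(x,\la_k) \, dx = 0, \qquad k \ge 1.
$$
In case (H), the function $v$ vanishes on $(\pi/2,\pi)$. In cases (S) and (R), the functions $u$, $\tilde u$ and $v$ are symmetric, and so is the integrand. In either situation, Lemma~\ref{lem:compl} shows that $v = 0$.

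Consequently, $V_{kk}(v_m) \to 0$ for every fixed $k$, so each component of $z^m - L_m v_m$ tends to zero. By \eqref{lip}, the $k$-th component is bounded by $C/k$. Dominated convergence gives $\| z^m - L_m v_m \|_2 \to 0$. It remains to note that $|L_m v_m| = \nu$ by \eqref{iso}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
The upper bound is \eqref{upper}. If the lower bound failed, there would be a sequence as in Lemma~\ref{lem:key} with $|z^m| \to 0$. Then $|z_k^m| \le 2|z^m| \to 0$ for every $k$, and the lemma would give $|z^m| \to \nu > 0$. This is a contradiction.
\end{proof}

\section{Consistency and convergence} \label{sec:conv}

In this section, we estimate the residual of a suitable approximation to $q$ and prove Theorem~\ref{thm:conv}. Constants may now depend on $q$. Put
$$
p := q_{[m/2]}, \qquad c_j := c_j(p), \qquad \tau := F_m(p^h) - d_m(p),
$$
where $p^h := p$ in case (R). We write $V$ for the infinite matrix \eqref{Vcont} of $p$, $V^h$ for the discrete matrix of $p^h$, and $P$ for the projection onto the first $n$ coordinates.

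For the difference methods, \eqref{Vgrid} is the trapezoidal rule for the integral \eqref{Vcont}. This rule gives $\cos rx$ the mean value $1$ if $2n+2$ divides $r$, and $0$ otherwise. Hence
\begin{equation} \label{alias}
V^h = PVP - Z, \qquad Z_{kl} := c_{2n+2-k-l}, \quad k, l \le n,
\end{equation}
and $Z_{kl} = 0$ unless both $k$ and $l$ exceed $3m/2$. In case (R), \eqref{alias} holds with $Z = 0$.

The trapezoidal rule is exact for $p^2$, so $\| p^h \| \le \| p \| \le \| q \|$. By \eqref{alias}, each fixed entry of $V^h$ tends to the corresponding entry \eqref{Vcont} for $q$. The functions $\sin kx \sin lx$ span a dense subspace of $L_2(0,\pi)$. Therefore $p^h \to q$ weakly, and the bound on the norms gives
\begin{equation} \label{ph}
\| p^h - q \| \to 0, \qquad m \to \infty.
\end{equation}

\begin{lem} \label{lem:cons}
Let $m$ be sufficiently large and $k \le m$. In cases (S) and (H),
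\begin{equation} \label{cons1}
|\tau_k| \le C h^2 (1 + \beta_k), \quad \text{where} \quad \| \beta \|_2 \le C \| p' \|.
\end{equation}
In case (R),
\begin{equation} \label{cons2}
|\tau_k| \le \frac{C}{m(m+1-k)}.
\end{equation}
\end{lem}

\begin{proof}
Let $a$ and $\al$ be unit eigenvectors for $\La := \La_k(p^h)$ and $\la := \la_k(p)$, respectively, with $a_k, \al_k \ge 0$. We have $|\langle a, \al \rangle| \ge 1/2$. For large $k$ this follows from \eqref{eig}, and for the remaining $k$ from \eqref{ph} and Lemma~\ref{lem:weak}. By \eqref{col} and \eqref{eig}, the vectors $V^h a$, $Va$ and $V\al$ are bounded in $l_2$.

Put $\eps_l := \mu_l - l^2$, so that $\tau_k = \La - \la - \eps_k$. We multiply the equation for $a$ by $\al$, multiply the equation for $\al$ by $a$, and subtract. In view of \eqref{alias}, this gives
\begin{equation} \label{ident}
\tau_k \langle a, \al \rangle = \sum_{l \le n} (\eps_l - \eps_k) a_l \al_l - \langle Za, \al \rangle - \langle Va, (I - P)\al \rangle.
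\end{equation}

In case (R), only the last term is present. By \eqref{comp},
\begin{equation} \label{identR}
\tau_k \langle a, \al \rangle = \sum_{l > m} \frac{(Va)_l (V\al)_l}{l^2 - \la}.
\end{equation}
Here $l^2 - \la \ge \frac12 (l^2 - k^2) \ge \frac12 m(m+1-k)$, and \eqref{cons2} follows.

We turn to the difference methods and estimate the terms of \eqref{ident} separately.

\smallskip

\textit{The last two terms.} For $l > 3m/2$, the relations \eqref{comp} and \eqref{gap} imply
\begin{equation} \label{tails}
|a_l| \le C l^{-2} |(V^h a)_l|, \qquad |\al_l| \le C l^{-2} |(V\al)_l|.
\end{equation}
Hence $\| (I - P)\al \|_2 \le Ch^2$, and the sums of $|a_l|$ and of $|\al_l|$ over $l > 3m/2$ are $O(h^{3/2})$. The entries of $Z$ are bounded, so both terms are $O(h^2)$.

\smallskip

\textit{The first term for bounded $k$.} In this situation, \eqref{tails} holds for all $l$ greater than a constant. Since $|\eps_l| \le C h^2 l^4$, the sum is $O(h^2)$.

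\smallskip

\textit{The first term for large $k$.} By \eqref{alias}, \eqref{col} and \eqref{eig}, the vectors $V^h a$ and $V\al$ differ from $V e_k$ by $O(1/k)$ in $l_2$. For $l \ne k$, we also have
$$
(\La - \mu_l)(\la - l^2) = (\mu_k - \mu_l)(k^2 - l^2)\bigl( 1 + O(1/k) \bigr).
$$
Introduce the numbers
$$
\eta_{kl} := \frac{\eps_l - \eps_k}{(\mu_k - \mu_l)(k^2 - l^2)} = \frac{\Phi(kh,lh)^{-1} - 1}{k^2 - l^2}.
$$
Since $\Phi(\theta,\vartheta) = 1 + O(\theta^2 + \vartheta^2)$, they satisfy
\begin{equation} \label{eta}
|\eta_{kl}| \le C h^2 \frac{k+l}{|k-l|} \le C h^2 k.
\end{equation}
Substituting $a_l$ and $\al_l$ from \eqref{comp}, we find that the first term of \eqref{ident} equals
\begin{equation} \label{second}
\sum_{l \le n, \ l \ne k} \eta_{kl} (c_{k-l} - c_{k+l})^2 + O(h^2).
\end{equation}

We expand the square. By \eqref{eta}, the terms containing $c_{k+l}$ contribute at most $Ch^2 \beta_k$, where
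$$
\beta_k := \sum_{i \ne 0} \frac{|2k - i|}{|i|} \bigl( |c_i c_{2k-i}| + c_{2k-i}^2 \bigr).
$$
This is the value at $2k$ of the sum of two convolutions. The first is the convolution of $\{ |c_i/i| \} \in l_1$ with $\{ |j c_j| \} \in l_2$. The second is the convolution of $\{ 1/|i| \} \in l_2$ with $\{ |j| c_j^2 \} \in l_1$. Young's inequality gives $\| \beta \|_2 \le C \| p \| \| p' \|$.

It remains to estimate $\sum_l \eta_{kl} c_{k-l}^2$. The terms with $|l - k| \ge k/2$ contribute $O(h^2)$ by \eqref{eta}. We group the other terms in pairs $l = k \pm j$. Write
$$
\eta_{kl} = \frac{f(l)}{k - l}, \qquad f(l) := \frac{\Phi(kh,lh)^{-1} - 1}{k + l}.
$$
The numerator of $f$ is $O(h^2(k+l)^2)$, and its derivative with respect to $l$ is $O(h^2 l)$. Thus $f' = O(h^2)$, and
$$
\eta_{k,k+j} + \eta_{k,k-j} = \frac{f(k-j) - f(k+j)}{j} = O(h^2).
$$
Since $c_j = c_{-j}$, the pairs also contribute $O(h^2)$. This proves \eqref{cons1}.
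\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
In cases (S) and (R), put $w_m := p^h$. In case (H), let $w_m$ coincide with $p^h$ for $j \le m$ and with $q(x_j)$ for $j > m$. Then $w_m \in X_m$. By \eqref{ph} and, in case (H), by the continuity of $q$ on $[\pi/2,\pi]$, we have $w_m \to q$ in $L_2(0,\pi)$. The estimates \eqref{upper} give
\begin{equation} \label{resid}
r_m := |F_m(w_m) - d_m(q)| \le C \| w_m - p^h \| + |\tau| + C \| p - q \|.
\end{equation}
By Lemma~\ref{lem:cons},
\begin{equation} \label{tau}
|\tau| \le C \bigl( h^{3/2} + h^2 \| p' \| \bigr) \ \text{in cases (S), (H)}, \qquad |\tau| \le C/m \ \text{in case (R)}.
\end{equation}
Since $\| p' \| \le m \| q \|$, we conclude that $r_m \to 0$.

Put $\sigma := (R - \| q \|)/2$, and let $m \ge m_R$ be so large that $\| w_m \| \le R - \sigma$ and $r_m < \sigma/(2C_R)$. Consider the balls
$$
U := \{ u \in X_m \colon \| u - w_m \| < \sigma \}, \qquad B := \{ b \in \mathbb R^m \colon |b - F_m(w_m)| < \sigma/C_R \}.
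$$
By Theorem~\ref{thm:stab}, the mapping $F_m$ is continuous and injective on $\overline U$, and $F_m(\partial U)$ does not meet $B$. The set $F_m(U)$ is open by invariance of domain, and $F_m(\overline U)$ is compact. Hence $F_m(U) \cap B$ is non-empty, open and closed in $B$. It follows that $B \subset F_m(U)$.

The given data $b$ belong to $B$, because $\de \le \sigma/(2C_R)$. So a solution $u_m$ exists. Theorem~\ref{thm:stab} shows that it is unique in the ball of radius $R$ and that
\begin{equation} \label{err}
\| u_m - w_m \| \le C_R (\de + r_m).
\end{equation}
This proves (i). Part (iii) follows at once from \eqref{resid}--\eqref{err}.

To prove (ii), we first show that $|\tau| \le Ch^s$. For $s \le 1$, this follows from \eqref{tau} and $h^2 \| p' \| \le Ch$. For $1 < s \le 3/2$, it follows from \eqref{tau} because $\| p' \|$ is bounded.

Next, integration over each cell of the grid gives $\| f^h \|^2 \le \| f \|^2 + 2h \| f \| \| f' \|$ for smooth $f$. Put $N_i := 2^{i-1} m$ and $f_i := q_{[N_{i+1}]} - q_{[N_i]}$. Then $\| f_i \| \le C N_i^{-s}$ and $\| f_i' \| \le N_{i+1} \| f_i \|$. For $s > 1/2$, the series $q - p = \sum_{i \ge 0} f_i$ converges uniformly, and
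$$
\| q^h - p^h \| \le C \sum_{i \ge 0} 2^{i/2} N_i^{-s} \le C h^s.
$$
Both $\| w_m - p^h \|$ and $\| w_m - q^h \|$ are at most $\| q^h - p^h \|$. So \eqref{resid} and \eqref{err} yield (ii).
\end{proof}

\section{Sharpness of the orders} \label{sec:sharp}

In this section, $q$ is a non-constant cosine polynomial of degree $N$. For large $m$, we have $p = q$, $w_m = p^h$, and
\begin{equation} \label{exact}
F_m(w_m) - F_m(u_m) = \tau.
\end{equation}
We find the asymptotics of $|\tau|$ and then apply Lemma~\ref{lem:key}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\textit{Cases (S) and (H).} Adding a constant to $q$ does not change $\tau$, so we compute $\tau$ assuming $c_0 = 0$. Let $k \le m$ be large. Put $\zeta := \La_k(q^h) - \mu_k$, and let $\Gamma$ be the diagonal matrix with $\Gamma_{kk} = 0$ and $\Gamma_{ll} = (\mu_k + \zeta - \mu_l)^{-1}$ for $l \ne k$.

Normalize the eigenvector by $a_k = 1$. Then \eqref{comp} reads $a = e_k + \Gamma V^h a$ and $\zeta = (V^h a)_k$. The operator norm of $V^h$ is at most $\max |q|$, and that of $\Gamma$ is $O(1/k)$. Moreover, $V^h_{ll'} = c_{l-l'}$ whenever $l$ is within distance $N$ of $k$. Iterating the equation for $a$, we get
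\begin{equation} \label{series}
\zeta = \sum_{j \ne 0} c_j^2 \Gamma_{k+j,k+j} + \sum_{j, j' \ne 0} c_j c_{j-j'} c_{j'} \Gamma_{k+j,k+j} \Gamma_{k+j',k+j'} + O(k^{-3}).
\end{equation}
In particular, $\zeta = O(1/k)$.

Put $\mu(t) := h^{-2} \omega(th)$. Then $ck \le \mu'(k) \le Ck$, $\mu'' = O(1)$ and $\mu''' = O(h)$. Taylor's formula gives
$$
\Gamma_{k+j,k+j} = -\frac{1}{j \mu'(k)} + \frac{\mu''(k)}{2\mu'(k)^2} + O(k^{-3}), \qquad 0 < |j| \le N.
$$
In the first sum of \eqref{series}, the terms with $1/j$ cancel. The second sum equals
$$
-\frac{1}{\mu'(k)^2} \sum_{\substack{j_1 + j_2 + j_3 = 0 \\ j_1 j_2 j_3 \ne 0}} \frac{c_{j_1} c_{j_2} c_{j_3}}{j_1 j_2} + O(k^{-3}).
$$
The sum over $j_1$, $j_2$, $j_3$ vanishes after symmetrization, because $\frac{1}{j_1 j_2} + \frac{1}{j_2 j_3} + \frac{1}{j_3 j_1} = 0$. Hence
$$
\zeta = \| q \|^2 \frac{\mu''(k)}{2\mu'(k)^2} + O(k^{-3}).
$$
The same calculation applies to the differential operator, with $\mu(t) = t^2$. Subtracting the two results and restoring the mean value, we obtain
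$$
\tau_k = \tfrac12 \| q - c_0 \|^2 h^2 g(kh) + O(k^{-3}).
$$

On the other hand, $\tau_k = O(h^2)$ for all $k \le m$ by \eqref{cons1}. The remainder in the last formula is therefore $O(\min(h^2, k^{-3}))$, and its $l_2$-norm is $o(h^{3/2})$. Recognizing a Riemann sum in \eqref{norm}, we arrive at
$$
h^{-3/2} |\tau| \to K_{\omega} \| q - c_0 \|^2 > 0.
$$
By \eqref{exact} and \eqref{upper}, $\| u_m - w_m \| \ge c h^{3/2}$. So each component of $\tau/\| u_m - w_m \|$ tends to zero. Lemma~\ref{lem:key} gives $|\tau|/\| u_m - w_m \| \to \nu$, which proves \eqref{sharp1}.

\smallskip

\textit{Case (R).} We use \eqref{identR}. For $l > m$, both $(Va)_l$ and $(V\al)_l$ equal $c_{l-k}$, up to sequences of $l_2$-norm $O(1/k)$.

If $k \le m - N$, then $c_{l-k} = 0$, and so
$$
|\tau_k| \le \frac{C}{k^2 m (m+1-k)}.
$$
These components have $l_2$-norm $O(m^{-2})$. If $k = m - i$ with $0 \le i < N$, then $\langle a, \al \rangle = 1 + O(1/m)$ and
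$$
\tau_k = \frac{1}{2m} \sum_{j > i} \frac{c_j^2}{j} + O(m^{-2}).
$$
Hence $m^2 |\tau|^2$ tends to the right-hand side of \eqref{sharp2}, which is positive. As before, $\| u_m - q \| \ge c/m$, while $\tau_k = O(m^{-2})$ for each fixed $k$. Lemma~\ref{lem:key} with $\nu = 1$ completes the proof.
\end{proof}

\section{Solution of the discrete problem} \label{sec:newton}

In this section, we prove Theorem~\ref{thm:newton}. It is an instance of the mesh-independence principle for Newton's method (see \cite{ABPR86}), and the required uniform bounds come from Theorem~\ref{thm:stab}.

\begin{proof}[Proof of Theorem~\ref{thm:newton}]
\textit{The path of solutions.} For $t \in [0,1]$, the sequence $(1-t)k^2 + t\la_k(q)$ is strictly increasing. By Proposition~\ref{prop:cl}, it is the spectrum of a symmetric potential $q_t$ that depends continuously on $t$ and has the mean value $t c_0(q)$. Put $R := 1 + \max_t \| q_t \|$ and $\eps := 1/(8C_R)$.

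We have $d_m(q_t) = t \, d_m(q)$, and $|d_m(q)|$ is bounded in $m$ by \eqref{upper}. Hence there is a finite set $\mathcal T \subset [0,1]$, independent of $m$, with the following property. If $|b - d_m(q)| \le \eps$, then for every $t \in [0,1]$ there is $t' \in \mathcal T$ such that $|tb - d_m(q_{t'})| \le 2\eps$.

We apply Theorem~\ref{thm:conv} to the finitely many potentials $q_{t'}$. For all large $m$ and all $t \in [0,1]$, the equation $F_m(u) = tb$ then has a unique solution $u(t)$ in the ball of radius $R$. Clearly, $u(0) = 0$ and $u(1) = u_m$. By Theorem~\ref{thm:stab}, the path $u(t)$ is Lipschitz with a constant $L$ independent of $m$.

\smallskip

\textit{Bounds for the derivatives.} Let $\| u \| \le R + 2$ and $k \le m$. For large $m$, the eigenvalue $\La_k(u)$ is simple, and its distance from the other eigenvalues is at least $ck$. For large $k$, this follows from Lemma~\ref{lem:eig}. For bounded $k$, it follows from Lemma~\ref{lem:weak}, the weak compactness of the ball, and the simplicity of the eigenvalues of \eqref{eqv}.

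So $F_m$ is smooth in this ball. Let $\{ a^i \}$ be an orthonormal basis of eigenvectors. By \eqref{col} and \eqref{eig},
$$
\Bigl| \frac{d^2}{dt^2} \La_k(u + tw) \Big|_{t=0} \Bigr| = 2 \, \Bigl| \sum_{i \ne k} \frac{\langle V(w) a^k, a^i \rangle^2}{\La_k - \La_i} \Bigr| \le \frac{C}{k} \| w \|^2.
$$
The right-hand side is square-summable in $k$. In addition, Theorem~\ref{thm:stab} gives $\| F_m'(u)^{-1} \| \le C_{R+2}$ for $\| u \| \le R + 1$. Taylor's formula now yields a constant $M$, independent of $m$, such that one Newton step from $u$ for the equation $F_m = tb$ produces a point $u^+$ with
$$
\| u^+ - u(t) \| \le M \| u - u(t) \|^2, \qquad \| u \| \le R + 1.
$$

\smallskip

\textit{The iteration.} Let $J \ge J_0 := \max(L, 4ML)$. Suppose that $\| u^{(i-1)} - u(t_{i-1}) \| \le L/J$, which holds for $i = 1$. Then $\| u^{(i-1)} \| \le R + 1$ and
$$
\| u^{(i)} - u(t_i) \| \le M (2L/J)^2 \le L/J.
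$$
By induction, all the iterates are well defined and $M \| u^{(J)} - u_m \| \le 1/4$. Each further step at least squares this quantity, which proves the theorem.
\end{proof}

Two limitations of these results should be noted. First, the constants $C_R$ and $m_R$ come from a compactness argument, so we have no explicit bounds for them. Second, uniqueness is proved in every fixed ball, but not in the whole space $X_m$. If Inverse Problem~\ref{ip} with exact data has other solutions, then their norms tend to infinity as $m \to \infty$. We do not know whether such solutions exist for large $m$.

\end{document}
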